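\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsfonts,theorem,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\allowdisplaybreaks

\begin{document}

\title{Age-Minimal Transmission with Arbitrary Battery Recharges: Explicit Thresholds and the Exact Cost of a Finite Battery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online status updating by an energy harvesting sensor with a battery of $B$ units is studied, with the aim of minimizing the long term average {\it age of information} (AoI). Optimal policies are known for Poisson energy arrivals that bring either a single unit or a full recharge. Here the problem is solved for Poisson arrivals of random size, for {\it every} size distribution, {\it every} $B$, and general non-decreasing age penalties. The optimal policy is a threshold policy. Its thresholds are generated by one explicit recursion that does not involve $B$, and the optimal value is the initial condition for which this recursion diverges at step $B$. The cost of a finite battery is then determined. If energy arrives with mean $\mu$ and variance $\sigma^2$ per unit time, the optimal average AoI is shown to be
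\[
\frac{1}{2\mu}+\frac{\pi^2\sigma^4}{2\mu^3B^2}+O(B^{-3})
\]
when the sizes have a finite fifth moment, and the optimal thresholds are shown to follow a cotangent profile. For single-unit arrivals, this replaces the known $O((\log B)^2/B^2)$ upper bound on the second term by an exact asymptotic expression. The same formula, with error $o(B^{-2})$, is proved for a class of non-Poisson processes that includes Markov-modulated arrivals.
\end{abstract}

%============
\section{Introduction}

A sensor that lives on harvested energy must decide when to spend it. Evenly spaced updates keep the destination's information fresh, but energy does not arrive evenly, and a finite battery absorbs only part of the fluctuation. Freshness is commonly measured by the {\it age of information} (AoI), the time since the most recent update; see \cite{survey} for a survey. Two basic questions are what the optimal updating rule is, and how much freshness is lost because the battery is finite. We answer the first for Poisson arrivals of arbitrary random size, and the second, asymptotically, for a much wider class of arrivals.

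The continuous-time problem was studied for unit-sized and for large batteries in \cite{wu,bac17}. Arafa, Yang, Ulukus and Poor \cite{arafa} treat finite batteries under two Poisson models: {\it random battery recharge} (RBR), where each arrival fills the battery, and {\it incremental battery recharge} (IBR), where each arrival brings one unit. They show that energy-dependent threshold policies are optimal and express the thresholds through the optimal AoI. Bacinoglu, Sun, Uysal and Mutlu \cite{bac18,bac19} obtain the threshold structure for the IBR model by optimal stopping, allow general age penalties, and compute the thresholds numerically. Erasures are treated for a unit-sized battery in \cite{erasure}, and slotted models are approached by dynamic programming and learning in, e.g., \cite{ceran}. The conclusion of \cite{arafa} lists among its open directions arrivals of random size, and near-optimal policies for non-Poisson arrivals.

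Less is known about large batteries. For the IBR model, Wu, Yang and Wu \cite{wu} give a policy whose average AoI is within $O((\log B)^2/B^2)$ of the infinite-battery value. Srivastava and Koksal \cite{koksal} obtain the same rate for concave utilities. The inverse-square order also appears in buffer control \cite{tse,berry}. For the AoI problem, we know of no earlier result that gives the exact order of the gap, or its constant.

In this paper, we first solve the random-size model posed in \cite{arafa}, for all size distributions, all battery sizes, and general age penalties (Theorem~\ref{thm_main}). The solution contains the RBR and IBR solutions of \cite{arafa} and makes the thresholds of \cite{bac19} explicit. We then analyze the resulting recursion to find the optimal AoI up to an $O(B^{-3})$ error, together with the shape of the optimal thresholds (Theorem~\ref{thm_large}). Finally, we show that the $B^{-2}$ term is {\it universal}: it depends on the arrivals only through their mean and asymptotic variance, even when they have memory (Theorem~\ref{thm_general}).

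Several ingredients have precedents. Representing an optimal stopping value by an integral of a threshold process is in the spirit of \cite{bank}. Counting the steps of a recursion near a tangency by a differential equation is the method of \cite{pomeau}. The constant $\pi^2$ is the one suggested by ergodic control of a Brownian motion confined to an interval, where a logarithmic transform leads to the principal Dirichlet eigenvalue; see \cite{lasry}. Our proofs do not use results from these works.

%============
\section{System Model and Problem Formulation}

Let $S(t)$ be the number of energy units harvested in $(0,t]$, let $\Ec(t)\in\{0,\dots,B\}$ be the battery level, and let $a(t)$ be the age, with $\Ec(0)=a(0)=0$. An arrival of $Z$ units raises the level from $\Ec$ to $\min\{\Ec+Z,B\}$. An update requires $\Ec\geq1$, uses one unit, and resets the age to zero at once. Energy that arrives at time $t$ is stored first and may be used at time $t$.

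The information available at time $t$ is a $\sigma$-field $\Fc_t$, which includes the past arrivals and any private randomness. An {\it online policy} is any feasible non-decreasing sequence of stopping times at which updates are sent. We allow updates to coincide. This gives no advantage, since sending only one of them leaves the same age and at least as much energy.

The {\it age penalty} $p:[0,\infty)\to[0,\infty)$ is non-decreasing and unbounded, with
\begin{align}
\bar p\triangleq\int_0^\infty p(t)e^{-t}dt<\infty.
\end{align}
Without loss of generality, $p$ is right-continuous and $p(0)=0$. The AoI itself is $p(a)=a$. We seek
\begin{align} \label{opt_main}
\rho_B\triangleq\inf_{\text{online policies}}\ \limsup_{T\to\infty}\frac1T\,\E\left[\int_0^Tp(a(t))\,dt\right].
\end{align}

In the {\it batch battery recharge} (BBR) model, arrival times form a unit-rate Poisson process, the sizes are independent copies of a random variable $Z\in\{1,2,\dots\}$, and the arrivals after $t$ are independent of $\Fc_t$. The choices $Z\equiv1$ and $Z\equiv B$ give the IBR and RBR models. We study the BBR model in Section~\ref{sec_bbr}, and drop the Poisson assumption in Section~\ref{sec_gen}.

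%============
\section{Single-Unit and Full Recharges: A Review}

We recall the known results for comparison. For $p(a)=a$ and $B=1$, the optimal value is the root $\rho_1\approx0.9012$ of $e^{-\lambda}=\lambda^2/2$ \cite{wu,bac17}. For the RBR model, \cite{arafa} shows that, with $\lambda=\rho_B$, the threshold for a full battery is $\lambda$, and the thresholds for $j=1,\dots,B-1$ stored units are
\begin{align} \label{eq_rbr}
f_1=\lambda+e^{-\lambda}-\tfrac12\lambda^2,\qquad f_j=f_1-e^{-f_{j-1}}.
\end{align}
For the IBR model, \cite{arafa} differentiates a Lagrangian made of nested integrals. The calculation is carried out for $B=4$, with the ordering of the thresholds assumed and then verified, and the method is said to extend to larger $B$. No formula for general $B$ is given. For the IBR model with a general penalty, \cite{bac19} proves that a monotone threshold policy is optimal and that the penalty at the smallest threshold equals $\rho_B$.

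%============
\section{Batch Battery Recharge (BBR) Model} \label{sec_bbr}

\subsection{The Threshold Recursion}

We index the battery state by its {\it vacancy} $n=B-\Ec$, and we measure thresholds in units of penalty. Let $q_i\triangleq\Pb(Z>i)$ and $T_m\triangleq\inf\{t:S(t)>m\}$. For $c\geq0$, define
\begin{align}
H(c)\triangleq\int_0^\infty(c-p(t))^+dt,\quad K_m(c)\triangleq\E\left[(c-p(T_m))^+\right],\quad \phi(c)\triangleq c-K_0(c).
\end{align}
The functions $H$ and $K_m$ are finite, continuous, strictly increasing and unbounded, and they vanish at $0$. Since $T_0$ is exponential and $\phi(c)=\E[\min\{c,p(T_0)\}]$, the function $\phi$ is a continuous increasing bijection from $[0,\infty)$ onto $[0,\bar p)$. We put $\phi(\infty)\triangleq\bar p$.

Given $\lambda\geq0$, set $c_0\triangleq\lambda$ and, for $n\geq1$,
\begin{align}
\Psi_n&\triangleq\phi(\lambda)+\E[\min\{Z,n\}]\,H(\lambda)+\sum_{m=1}^{n-1}\big(K_m(c_{n-m})-K_m(\lambda)\big), \label{eq_psi}\\
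c_n&\triangleq\phi^{-1}(\Psi_n). \label{eq_rec}
\end{align}
The recursion stops as soon as $\Psi_n\geq\bar p$. To interpret it, we introduce
\begin{align} \label{eq_J}
J_n(a)\triangleq\int_0^\infty\E\left[\big(c_{(n-S(t))^+}-p(a+t)\big)^+\right]dt.
\end{align}
This will turn out to be the value of one unit of energy that is held at vacancy $n$ and age $a$, relative to spending it immediately.

\begin{lemma} \label{lem_id}
Let $n\geq1$, let $c_0=\lambda,c_1,\dots,c_n$ be any non-negative numbers, and define $\Psi_n$ by (\ref{eq_psi}). Then
\begin{align}
\Psi_n&=\lambda+\Gamma_n(\lambda)+\sum_{m=1}^{n-1}K_m(c_{n-m}), \label{eq_mono}\\
\Psi_n+K_0(c_n)&=\lambda+\sum_{i=0}^{n-1}q_iJ_{n-i}(0), \label{eq_id}
\end{align}
where $\Gamma_n(\lambda)\triangleq\sum_{i=0}^{n-1}q_i\int_0^\infty\Pb(S(t)\geq n-i)(\lambda-p(t))^+dt$.
\end{lemma}

\begin{Proof}
The process $S$ jumps from $m-i$ to above $m$ at rate $q_i$, so $T_m$ has density $\sum_{i=0}^mq_i\Pb(S(t)=m-i)$. Split $J_{n-i}(0)$ according to the value of $S(t)$. The outcome $S(t)=m-i$, with $i\leq m\leq n-1$, involves $c_{n-m}$, and the outcome $S(t)\geq n-i$ involves $c_0$. Hence
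\[
\sum_{i=0}^{n-1}q_iJ_{n-i}(0)=\Gamma_n(\lambda)+\sum_{m=0}^{n-1}K_m(c_{n-m}).
\]
When all the $c_j$ equal $\lambda$, this reads $\E[\min\{Z,n\}]H(\lambda)=\Gamma_n(\lambda)+\sum_{m=0}^{n-1}K_m(\lambda)$. Substituting in (\ref{eq_psi}) gives (\ref{eq_mono}), and (\ref{eq_id}) follows.
\end{Proof}

\begin{lemma} \label{lem_order}
There are numbers $\infty=\lambda_0>\lambda_1>\lambda_2>\dots>0$ such that, for $n\geq1$, the recursion yields a finite $c_n$ exactly when $\lambda<\lambda_n$, and $\lambda_n$ is the unique solution of $\Psi_n=\bar p$ in $[0,\lambda_{n-1})$. If $0<\lambda<\lambda_n$, then $c_0<c_1<\dots<c_n$.
\end{lemma}

\begin{Proof}
We show by induction that $c_n$ is a continuous increasing function of $\lambda\in[0,\lambda_n)$ that vanishes at $0$ and diverges as $\lambda\uparrow\lambda_n$. This is clear for $n=0$. If it holds below $n$, then by (\ref{eq_mono}), $\Psi_n$ is continuous and strictly increasing on $[0,\lambda_{n-1})$ and vanishes at $0$. It diverges at the right end, because $\Psi_1\geq\lambda$ and $\Psi_n\geq K_1(c_{n-1})$ for $n\geq2$. So it crosses $\bar p$ exactly once, and (\ref{eq_rec}) completes the step.

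For the ordering, we have $\Psi_1-\phi(c_0)=H(\lambda)>0$, and
\[
\Psi_{j+1}-\Psi_j=q_jH(\lambda)+\sum_{m=1}^j\big(K_m(c_{j+1-m})-K_m(c_{j-m})\big),
\]
which is positive whenever $c_0<\dots<c_j$.
\end{Proof}

\subsection{Threshold Policies}

Our first main result is that the recursion solves problem (\ref{opt_main}). The proof is in Appendix~\ref{apndx_main}.

\begin{theorem} \label{thm_main}
In the BBR model, for every distribution of $Z$, every penalty $p$, and every $B\geq1$, we have $\rho_B=\lambda_B$. Let $c_0<\dots<c_{B-1}$ be generated by (\ref{eq_psi})--(\ref{eq_rec}) with $\lambda=\lambda_B$. The policy that updates as soon as
\[
\Ec(t)\geq1\quad\text{and}\quad p(a(t))\geq c_{B-\Ec(t)}
\]
is optimal among all online policies.
\end{theorem}

Thus the thresholds decrease strictly with the stored energy, the smallest one equals $\rho_B$, and $\rho_B$ decreases strictly with $B$. For $p(a)=a$, we have $\phi(c)=1-e^{-c}$, $H(c)=c^2/2$ and $K_m(c)=\int_0^c\Pb(S(t)>m)dt$, which gives the following form.

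\begin{corollary} \label{cor_aoi}
For $p(a)=a$, the optimal age threshold at vacancy $n$ is given by $c_0=\lambda$ and
\begin{align} \label{eq_aoi}
e^{-c_n}=e^{-\lambda}-\frac{\lambda^2}{2}\,\E[\min\{Z,n\}]-\sum_{m=1}^{n-1}\int_\lambda^{c_{n-m}}\Pb(S(t)>m)\,dt.
\end{align}
Here $\lambda=\rho_B$ is the unique value for which the right hand side is positive for $1\leq n<B$ and zero for $n=B$.
\end{corollary}

The integrals in (\ref{eq_aoi}) are elementary, since $\Pb(S(t)\leq m)$ is $e^{-t}$ times a polynomial. By Lemma~\ref{lem_order}, $\lambda<\rho_B$ if and only if the right hand side stays positive up to $n=B$. Hence $\rho_B$ can be found by bisection, with $O(B^2)$ such integrals per step. For $Z\equiv B$, subtracting consecutive equations gives $c_{n-1}=f_1-e^{-c_n}$, which is (\ref{eq_rbr}). For $Z\equiv1$, (\ref{eq_aoi}) is a closed form for the IBR thresholds at every $B$.

\subsection{Large Batteries}

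We now fix the distribution of $Z$ and let $B$ grow. The proof of the next theorem is in Appendix~\ref{apndx_large}.

\begin{theorem} \label{thm_large}
In the BBR model, let $p(a)=a$ and $\E[Z^5]<\infty$. Put $\mu\triangleq\E[Z]$ and $\sigma^2\triangleq\E[Z^2]$, which are the mean and variance of $S(1)$. Then
\begin{align} \label{eq_large}
\rho_B=\frac1{2\mu}+\frac{\pi^2\sigma^4}{2\mu^3B^2}+O(B^{-3}).
\end{align}
Moreover, uniformly for $k/B$ in compact subsets of $(0,1)$, the optimal threshold with $k$ stored units is
\begin{align} \label{eq_cot}
c_{B-k}=\frac1\mu+\frac{\pi\sigma^2}{\mu^2B}\cot\left(\frac{\pi k}{B}\right)+O\left(\frac{\log B}{B^2}\right).
\end{align}
\end{theorem}

For the IBR model, this says that $\rho_B=\frac12+\frac{\pi^2}{2B^2}+O(B^{-3})$. The logarithmic factor in the bound of \cite{wu} can therefore be removed, and the remaining order cannot be improved. The policy of \cite{wu} changes the update rate by order $(\log B)/B$ on either side of the half-full level. By (\ref{eq_cot}), the optimal correction is only of order $1/B$ there, and it grows as either end of the battery is approached.

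%============
\section{General Energy Arrivals} \label{sec_gen}

The recursion relies on Poisson arrival times, but the $B^{-2}$ term in (\ref{eq_large}) does not. Let $S$ be any adapted, right-continuous, non-decreasing, integer-valued process that satisfies the following.

\begin{assumption} \label{asmp}
There are constants $\mu,\sigma>0$, $C$ and $C_k$, and a deterministic function $\delta(\ell)\to0$ as $\ell\to\infty$, such that $\Delta_t(\ell)\triangleq S(t+\ell)-S(t)-\mu\ell$ satisfies, almost surely, for all $t\geq0$, $\ell\geq1$ and integers $k\geq1$,
\begin{align}
\big|\E[\Delta_t(\ell)\,|\,\Fc_t]\big|&\leq C, \label{eq_a1}\\
\big|\E[\Delta_t(\ell)^2\,|\,\Fc_t]-\sigma^2\ell\big|&\leq\ell\,\delta(\ell), \label{eq_a2}\\
\E\Big[\sup_{u\leq\ell}|\Delta_t(u)|^k\,\Big|\,\Fc_t\Big]&\leq C_k\,\ell^{k/2}. \label{eq_a3}
\end{align}
\end{assumption}

The assumption holds for arrivals modulated by an irreducible finite Markov chain, in continuous or slotted time, if the batch sizes have all moments and the asymptotic variance is positive. Indeed, the Poisson equation of the chain writes $S(t)-\mu t$ as a martingale plus a bounded term, which gives (\ref{eq_a1}). The predictable quadratic variation of this martingale is an additive functional of the chain, which gives (\ref{eq_a2}). Burkholder's inequality gives (\ref{eq_a3}).

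\begin{theorem} \label{thm_general}
Under Assumption~\ref{asmp}, and for $p(a)=a$,
\begin{align} \label{eq_general}
\lim_{B\to\infty}B^2\left(\rho_B-\frac1{2\mu}\right)=\frac{\pi^2\sigma^4}{2\mu^3}.
\end{align}
The limit is approached by explicit policies that use only a clock, the battery level, $\mu$ and $\sigma^2$.
\end{theorem}

The proof is in Appendix~\ref{apndx_general}. The lower bound allows $\Fc_t$ to contain the state of the modulating chain, while the policies ignore that state. Observing it can therefore improve the AoI by at most $o(B^{-2})$.

%============
\section{Numerical Evaluations}

For $Z\equiv1$ and $B=1,2,3,4$, Corollary~\ref{cor_aoi} gives $\rho_B\approx0.901$, $0.720$, $0.643$ and $0.602$. For $B=4$, the other thresholds are $1.005$, $1.243$ and $1.636$, in agreement with \cite{arafa}. Theorem~\ref{thm_large} says that $\pi/\sqrt{2\rho_B-1}-B$ stays bounded. Its first four values are about $2.5$, $2.7$, $2.9$ and $2.9$, so the $O(B^{-3})$ term matters for small batteries.

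As an example outside the RBR and IBR models, let $B=2$ and let $Z$ be uniform on $\{1,2\}$. Then $\rho_2\approx0.647$, and the threshold for one stored unit is about $1.16$. The optimal values for $Z\equiv1$ and $Z\equiv2$ are about $0.720$ and $0.591$.

Finally, consider the ON/OFF source simulated in \cite{arafa}, with slots of length $1/2$, one unit per ON slot, and switching probability $q\in(0,1)$. Here $\mu=1$ and $\sigma^2=(1-q)/(2q)$, so Theorem~\ref{thm_general} gives
\[
\rho_B-\frac12\sim\frac{\pi^2(1-q)^2}{8q^2B^2}.
\]
For a small target gap, the bursty source with $q=0.1$ thus needs a battery $4.5$ times as large as a Poisson source of the same rate.

%============
\section{Conclusion and Discussion}

For Poisson energy arrivals of arbitrary random size, the optimal online policy and its cost have been obtained from a single recursion, valid for all battery sizes and general age penalties. The AoI lost to a finite battery has been shown to be asymptotically $\pi^2\sigma^4/(2\mu^3B^2)$, both in that model, under a moment condition, and for arrivals with memory.

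Some questions remain. Theorems~\ref{thm_large} and~\ref{thm_general} are proved only for the linear penalty, and we have not tried to minimize their moment assumptions. For non-Poisson arrivals we have not found the exactly optimal policy at a fixed $B$. Channels with erasures are not covered, since a failed update would link each battery level to the ones below it, and the recursion would no longer run in one direction.

%============
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm_main}} \label{apndx_main}

Let $V_0,\dots,V_B$ be locally Lipschitz functions of the age, and put
\[
\mathcal{L}V_n(a)\triangleq V_n'(a)+\E[V_{(n-Z)^+}(a)]-V_n(a).
\]
Let $v(t)=B-\Ec(t)$. On $[0,T]$ the age is at most $T$, and the number of updates is at most $B$ times the number of arrivals. We may therefore follow $V_{v(t)}(a(t))$ along a sample path and replace its jumps at arrivals by their compensator. For every online policy, this gives
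\begin{align} \label{eq_dynkin}
\E\int_0^T\big(p(a(t))-\lambda\big)dt={}&V_B(0)-\E\big[V_{v(T)}(a(T))\big]+\E\int_0^T\big(\mathcal{L}V_{v(t)}+p-\lambda\big)(a(t))\,dt\nonumber\\
&+\E\sum\big(V_{n+1}(0)-V_n(a)\big),
\end{align}
where the sum is over the updates in $[0,T]$, and $(n,a)$ is the state from which an update is sent.

{\it Lower bound.} Let $0<\lambda<\lambda_B$, so that $c_0,\dots,c_B$ are all finite. For $0\leq n\leq B$, define
\[
h_0\triangleq0,\qquad h_{n+1}\triangleq h_n+J_n(0),\qquad V_n(a)\triangleq h_{n+1}-J_n(a).
\]
These functions are bounded, and $V_n(0)=h_n$. Conditioning (\ref{eq_J}) on the first arrival gives
\begin{align} \label{eq_first}
J_n(a)=\int_0^\infty e^{-t}\Big((c_n-p(a+t))^++\E[J_{(n-Z)^+}(a+t)]\Big)dt,
\end{align}
so $\mathcal{L}J_n=-(c_n-p)^+$ almost everywhere. By (\ref{eq_rec}) and (\ref{eq_id}),
\[
h_{n+1}-\E[h_{(n-Z)^++1}]=\sum_{i=0}^{n-1}q_iJ_{n-i}(0)=c_n-\lambda,
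\]
which also holds for $n=0$. Therefore
\begin{align} \label{eq_hjb}
\mathcal{L}V_n+p-\lambda=(p-c_n)^+\geq0,\qquad V_{n+1}(0)-V_n(a)=J_n(a)\geq0.
\end{align}
By (\ref{eq_dynkin}), every policy has long term average penalty at least $\lambda$. Letting $\lambda\uparrow\lambda_B$ gives $\rho_B\geq\lambda_B$.

{\it Upper bound.} Let $\lambda=\lambda_B$. Define $h_0,\dots,h_B$ and $V_0,\dots,V_{B-1}$ as above, and
\[
V_B(a)\triangleq\int_0^\infty e^{-t}\Big(p(a+t)-\lambda+\E[V_{(B-Z)^+}(a+t)]\Big)dt.
\]
This function is finite and bounded below, and $\mathcal{L}V_B+p-\lambda=0$. To compute $V_B(0)$, apply (\ref{eq_id}) and (\ref{eq_first}) with $n=B$ and the dummy value $c_B=0$:
\[
\Psi_B=\lambda+\int_0^\infty e^{-t}\,\E[J_{(B-Z)^+}(t)]\,dt+\sum_{i=1}^{B-1}q_iJ_{B-i}(0).
\]
The last sum equals $h_B-\E[h_{(B-Z)^++1}]$. Hence $V_B(0)=\bar p-\Psi_B+h_B=h_B$, and (\ref{eq_hjb}) holds for all $n<B$.

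Under the stated policy, at almost every time either $v(t)=B$ or $p(a(t))<c_{v(t)}$. So the integral on the right of (\ref{eq_dynkin}) is zero. An update is sent from $(n,a)$ only if $p(a)\geq c_n$, and then $J_n(a)=0$ because $c_j\leq c_n$ for $j\leq n$. So the sum is zero too. As the $V_n$ are bounded below, the expected penalty on $[0,T]$ is at most $\lambda_BT+O(1)$. This proves the theorem.

\subsection{Proof of Theorem~\ref{thm_large}} \label{apndx_large}

We trap the sequence $\{c_n\}$ between the solutions of two differential equations, and count the steps it needs to pass the level $1/\mu$.

{\it Step 1: a priori bounds.} Put $c_j\triangleq\lambda$ for $j\leq0$, and
\[
r_n\triangleq\E[(Z-n)^+],\qquad Q(y)\triangleq\lambda-y+\tfrac\mu2y^2.
\]
Since $\sum_{m\geq0}K_m(y)=\mu y^2/2$, we have
\[
\Psi_n=\lambda-\tfrac{\lambda^2}2r_n+\sum_{m\geq1}K_m(c_{n-m}),\qquad \phi(y)=\lambda-Q(y)+\sum_{m\geq1}K_m(y).
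\]
Hence, for every $y\geq0$,
\begin{align} \label{eq_comp}
\phi(y)-\Psi_n=\sum_{m\geq1}\big(K_m(y)-K_m(c_{n-m})\big)-Q(y)+\tfrac{\lambda^2}2r_n.
\end{align}
If $\lambda=1/(2\mu)$, then $Q(1/\mu)=0$, and (\ref{eq_comp}) shows by induction that $c_n\leq1/\mu$ for all $n$. Thus $\rho_B>1/(2\mu)$. From now on, let
\[
\lambda=\rho_B=\frac1{2\mu}+\frac\mu2\omega^2\quad\text{with }\omega>0,
\]
and put $c_B=\infty$. Then $\Psi_n=\phi(c_n)$ for $1\leq n\leq B$, and $Q(y)=\frac\mu2\big((y-1/\mu)^2+\omega^2\big)$.

For $B\geq2$, (\ref{eq_mono}) gives $1=\Psi_B\geq K_1(c_{B-1})\geq c_{B-1}-\E[T_1]\geq c_{B-1}-2$. So $c_n\leq3$ for $n<B$. Take $y=c_n$ in (\ref{eq_comp}) and sum over $n$. The differences telescope, and
\[
\sum_{n=1}^{B-1}Q(c_n)\leq\sum_{m\geq1}mK_m(3)+\tfrac92\sum_{n\geq1}r_n<\infty.
\]
The bound does not depend on $B$. Therefore $\omega\to0$ as $B\to\infty$. Also, for each $\eta>0$ there is an $N_\eta$, independent of $B$, such that
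\begin{align} \label{eq_few}
\#\{1\leq n<B:\ |c_n-1/\mu|\geq\eta/2\}\leq N_\eta.
\end{align}

{\it Step 2: two approximate solutions.} Let $Z,Z'$ be batch sizes independent of each other and of $S$. We have $K_m'(y)=\Pb(S(y)>m)$ and $\frac{d}{dy}\E[g(S(y))]=\E[g(S(y)+Z)-g(S(y))]$ for bounded $g$. So on $[0,2]$, the function $K_m$ and its first three derivatives are bounded in absolute value by
\[
b_m\triangleq2\,\Pb(S(2)+Z+Z'>m),\qquad\text{and}\qquad\sum_mm^4b_m<\infty.
\]
Define $w(y)\triangleq\sum_mmK_m'(y)=\frac12\E[S(y)(S(y)-1)]$ and the constants
\[
w_0\triangleq w(1/\mu)=\frac{\sigma^2}{2\mu},\qquad\alpha\triangleq\frac{\mu}{2w_0}=\frac{\mu^2}{\sigma^2},\qquad
\kappa\triangleq\frac{\alpha\sum_mm^2K_m'(1/\mu)-w'(1/\mu)}{w_0}.
\]
Let $A\geq1$ be a constant to be chosen. Let $\eta\triangleq\min\{1/A,\eta_0\}$, where $\eta_0$ is the smallest of $1/(12\mu)$, $1/(8\alpha)$ and $1/(6|\kappa|+20)$. Take $B$ so large that $\omega\leq\eta$ and $\lambda<1/\mu-3\eta$. For $|u|\leq3\eta$, define
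\[
R\triangleq u^2+\omega^2,\qquad F_\pm(u)\triangleq\alpha R\,(1+\kappa u\pm AR).
\]
In this step, implied constants depend only on the law of $Z$. In particular, they do not depend on $A$. Since $A\eta\leq1$, both choices $F=F_\pm$ satisfy
\[
\alpha R/2\leq F\leq2\alpha R,\qquad F'=2\alpha u+O(R),\qquad F''=O(1).
\]
Let $u_\pm(x)$ solve $u'=F_\pm(u)$ with $u(0)=-\eta$, in both directions, as long as $|u|\leq3\eta$. Let $X_\pm$ be the time at which it reaches $\eta$, and put $y_\pm\triangleq1/\mu+u_\pm$. Note that $\lambda<y_\pm\leq2$.

Fix a sign and drop it from the notation. Along the solution, $|\frac{d}{dx}R^{-1/2}|\leq2\alpha$. For $0\leq x\leq X$, put $M=M(x)\triangleq\lfloor1/(4\alpha\sqrt{R(x)})\rfloor$. On $[x-M,x]$ we then have $R\leq4R(x)\leq8\eta^2$, so the solution exists there. Moreover,
\begin{align} \label{eq_window}
R(x)^{-1/2}\leq\frac1\eta+2\alpha x,\qquad x-M(x)\geq-\frac1{4\alpha\eta}.
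\end{align}
Write $R$ for $R(x)$. The first two derivatives of $x\mapsto K_m(y(x))$ are $K_m'F$ and $K_m''F^2+K_m'FF'$. The third derivative is $O(b_mR^2)$ throughout $[x-M,x]$. Taylor's formula gives, for $m\leq M$,
\[
K_m(y(x))-K_m(y(x-m))=mK_m'F-\frac{m^2}2\big(K_m''F^2+K_m'FF'\big)+O(m^3b_mR^2).
\]
We sum over $m\leq M$. Extending the sum of the two main terms to all $m$ costs $O(R^2)$, because
\[
\sum_{m>M}m^jb_m=O(R^{2-j/2}),\qquad j=0,1,2.
\]
By the choice of $\kappa$, the extended sum is
\[
w_0F\big(1-\kappa u+O(R)\big)=\tfrac\mu2R\big(1\pm AR+O(R)\big).
\]
Since $Q(y(x))=\frac\mu2R$, we obtain
\begin{align} \label{eq_resid}
\sum_{m=1}^M\big(K_m(y(x))-K_m(y(x-m))\big)-Q(y(x))=\pm\frac\mu2AR^2+O(R^2).
\end{align}
From the case $j=0$ above, and from $r_n\leq\E[Z^5]/n^4$ together with (\ref{eq_window}), we also have
\begin{align} \label{eq_tail}
\sum_{m>M}K_m(y(x))+\frac{\lambda^2}2r_n=O(R^2)\qquad\text{whenever }n\geq x+1/\eta.
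\end{align}
We now fix $A$ so that $\mu A/2$ exceeds the sum of the implied constants in (\ref{eq_resid}) and (\ref{eq_tail}). This also fixes $\eta$.

{\it Step 3: comparison.} We claim that $c_n\leq y_+(n)$ for all integers $n\leq\min\{B,X_+\}$ at which $y_+$ is defined. This is clear for $n\leq0$. Let $n\geq1$ and assume it below $n$. Use (\ref{eq_comp}) with $y=y_+(n)$. For $m\leq M(n)$ we have $c_{n-m}\leq y_+(n-m)$, and the terms with $m>M(n)$ are non-negative. So (\ref{eq_resid}) gives $\phi(y_+(n))\geq\phi(c_n)$, which proves the claim. Since $c_B=\infty$, it follows that $B>X_+$.

For the other direction, fix an integer $n_1>N_\eta+1/(4\alpha\eta)+1/\eta$. We claim that $c_{n_1+x}\geq y_-(x)$ for all integers $x$ with $-1/(4\alpha\eta)\leq x\leq\min\{X_-,B-n_1\}$ at which $y_-$ is defined. By (\ref{eq_few}) and monotonicity, $c_j\geq1/\mu-\eta$ for $N_\eta<j\leq B$. This settles $x\leq0$. Let $x\geq1$ and assume the claim below $x$. Use (\ref{eq_comp}) with $n=n_1+x$ and $y=y_-(x)$. By (\ref{eq_window}), the induction hypothesis applies to every $m\leq M(x)$. Then (\ref{eq_resid}) and (\ref{eq_tail}) give $\phi(y_-(x))\leq\phi(c_n)$, which proves the claim.

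Now $u_-(\lfloor X_-\rfloor)\geq\eta-4\alpha\eta^2\geq\eta/2$. So every index from $n_1+\lfloor X_-\rfloor$ to $B-1$ is counted in (\ref{eq_few}). Altogether,
\begin{align} \label{eq_sandwich}
X_+<B\leq X_-+n_1+N_\eta.
\end{align}

{\it Step 4: integration.} With $A$ and $\eta$ fixed,
\[
\frac1{F_\pm(u)}=\frac1{\alpha(u^2+\omega^2)}-\frac{\kappa u}{\alpha(u^2+\omega^2)}+O(1).
\]
The middle term is odd, so integrating over $[-\eta,\eta]$ gives $X_\pm=\pi/(\alpha\omega)+O(1)$. By (\ref{eq_sandwich}), $\omega=\pi/(\alpha(B+O(1)))$, which is (\ref{eq_large}). Integrating only up to $u_\pm(x)$ gives
\[
\alpha\omega x=\frac\pi2+\arctan\frac{u_\pm(x)}\omega+O\Big(\omega\log\frac1\omega\Big).
\]
Hence $u_\pm(x)=-\frac{\pi}{\alpha B}\cot(\pi x/B)+O(B^{-2}\log B)$ for $x/B$ in a compact subset of $(0,1)$. Since $y_-(n-n_1)\leq c_n\leq y_+(n)$, taking $n=B-k$ proves (\ref{eq_cot}).

\subsection{Proof of Theorem~\ref{thm_general}} \label{apndx_general}

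Divide time into frames $(jL,(j+1)L]$ of length $L\triangleq B^{3/2}$. Let $\Ec_j$ and $a_j$ be the battery level and the age at time $jL$, after any updates at that time. Put $y_j\triangleq\Ec_j/B$ and $\Delta_j\triangleq\Delta_{jL}(L)$. Let $N_j$ be the number of updates in frame $j$, let $I_j$ be the area under the age curve in it, and let $\E_j$ denote expectation given $\Fc_{jL}$.

It suffices to consider horizons that are multiples of $L$. Applying (\ref{eq_a1}) to the whole horizon gives
\begin{align} \label{eq_sumdelta}
\Big|\E\sum_{j<n}\Delta_j\Big|\leq C\qquad\text{for all }n.
\end{align}
All error terms below refer to $B\to\infty$ and are uniform in $j$ and in the history. Note that $L/B^2=B^{-1/2}$.

{\it Lower bound.} Fix $\omega\in(0,\pi)$. Choose a convex $f:\mathbb{R}\to\mathbb{R}$, with bounded first three derivatives, that equals $-\frac{\sigma^2}{\mu^3}\log\cos(\omega(y-\frac12))$ on $[0,1]$. Then
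\begin{align} \label{eq_riccati}
\frac{\sigma^2}2f''-\frac{\mu^3}2(f')^2=\frac{\omega^2\sigma^4}{2\mu^3}\qquad\text{on }[0,1].
\end{align}
The function $\Phi(e)\triangleq e/(2\mu^2)-f(e/B)$ is concave, and it is increasing for large $B$. Put
\[
W_j\triangleq\Ec_j+\Delta_j,\qquad\theta_j\triangleq\sqrt{2\Phi'(W_j)}=\frac1\mu-\frac\mu Bf'(W_j/B)+O(B^{-2}).
\]

Consider any policy. For $\theta>0$, let $g_\theta(a)\triangleq\frac12((\theta-a)^+)^2$. Between updates, $g_\theta(a(t))$ decreases at rate $(\theta-a(t))^+\geq\theta-a(t)$. At an update, it rises by at most $\theta^2/2$. So on every sample path, and for every $\theta>0$,
\[
I_j\geq\theta L-\frac{\theta^2}2N_j+g_\theta(a_{j+1})-g_\theta(a_j).
\]
Because this holds pathwise, we may take $\theta=\theta_j$. Energy conservation gives $N_j\leq\mu L+W_j-\Ec_{j+1}$. Concavity gives $\frac12\theta_j^2(\Ec_{j+1}-W_j)\geq\Phi(\Ec_{j+1})-\Phi(W_j)$. We also have $\theta-\frac\mu2\theta^2=\frac1{2\mu}-\frac\mu2(\theta-\frac1\mu)^2$, and $g_{\theta_j}=g_{1/\mu}+O(1/B)$ uniformly. With $G_j\triangleq\Phi(\Ec_j)+g_{1/\mu}(a_j)$, these facts yield
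\begin{align*}
I_j\geq{}&\frac L{2\mu}+G_{j+1}-G_j-\frac{\Delta_j}{2\mu^2}-O(1/B)\\
&+f\Big(y_j+\frac{\Delta_j}B\Big)-f(y_j)-\frac{\mu^3L}{2B^2}f'\Big(y_j+\frac{\Delta_j}B\Big)^2.
\end{align*}
By Taylor's formula and (\ref{eq_a1})--(\ref{eq_a3}), the conditional expectation of the second line is
\[
\frac L{B^2}\Big(\frac{\sigma^2}2f''(y_j)-\frac{\mu^3}2f'(y_j)^2+o(1)\Big)+O\Big(\frac1B+\frac{L^{3/2}}{B^3}\Big).
\]
The last error is $o(L/B^2)$. For fixed $B$, the $G_j$ are bounded. Summing over the frames and using (\ref{eq_sumdelta}) and (\ref{eq_riccati}), we get
\[
\rho_B\geq\frac1{2\mu}+\frac1{B^2}\Big(\frac{\omega^2\sigma^4}{2\mu^3}-o(1)\Big).
\]
Letting $\omega\uparrow\pi$ proves the lower bound.

{\it The policy.} Fix $\gamma\in(0,1/4]$, and define
\[
s(y)\triangleq\frac1{\sin\pi y},\qquad z(y)\triangleq-\pi\cot(\pi y)\big(1+\gamma s(y)\big),
\]
with $s(0)=s(1)=\infty$. There are two kinds of frames.
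\begin{itemize}
\item Frame $j$ is {\it normal} if $s(y_j)\leq B^{1/8}$. The sensor schedules $\lceil\mu L+\sigma^2Lz(y_j)/B\rceil$ equally spaced updates, the last one at the end of the frame. It skips any update for which it has no energy.
\item Otherwise, frame $j$ is a {\it reset} frame. The sensor stays silent, and at the end of the frame it spends on updates all energy in excess of $\lfloor B/2\rfloor$.
\end{itemize}
In a normal frame, write the scheduled number as $\mu L+U_j$. With $s=s(y_j)$, we have $z=O(s^2)$, so
\begin{align} \label{eq_U}
U_j=\sigma^2Lz/B+O(1)=O(B^{1/2}s^2)=O(\sqrt L).
\end{align}

Call frame $j$ {\it good} if $\sup_{u\leq L}|\Delta_{jL}(u)|\leq B^{13/16}$, and {\it bad} otherwise. Since $\sqrt L=B^{12/16}$, (\ref{eq_a3}) shows that the conditional probability of a bad frame is at most some $\beta$ that decays faster than every power of $B$. By the Cauchy--Schwarz inequality, bad frames then contribute $O(B^{-10})$ to the conditional expectation of any quantity bounded by a fixed polynomial in $B$ and $|\Delta_j|$.

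A normal frame starts at least $B^{7/8}/\pi$ units away from both ends of the battery. If it is good, the level moves by $O(B^{13/16})$ during the frame. So no energy is lost, no update is skipped, $s$ changes by a factor $1+o(1)$, and $\Ec_{j+1}-\Ec_j=\Delta_j-U_j$. A good reset frame fills the battery and ends at level $\lfloor B/2\rfloor$.

Every good frame thus ends with age zero, so $\E[a_j]\leq L\sum_{i\geq1}\beta^i=O(B^{-10})$. Moreover, $I_j\leq I_j^0+La_j$, where $I_j^0\leq L^2/2$ is the area the frame would have if it began with age zero. Define
\[
D_j\triangleq I_j^0-\frac L{2\mu}+\frac{\Delta_j-(\Ec_{j+1}-\Ec_j)}{2\mu^2}.
\]
In a good normal frame, $I_j^0=L^2/(2(\mu L+U_j))$, and hence
\begin{align} \label{eq_D}
D_j=\frac{U_j^2}{2\mu^2(\mu L+U_j)}=\frac L{B^2}\Big(\frac{\sigma^4z^2}{2\mu^3}+o(s^4)\Big).
\end{align}

{\it The drift inequality.} Fix $\varepsilon>0$, and let
\[
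\Lambda\triangleq s^{25},\qquad\psi\triangleq\frac{\sigma^2}{\mu^3}\big(\log s+\gamma s+\varepsilon\Lambda\big).
\]
Then $\psi'=\frac{\sigma^2}{\mu^3}(z+\varepsilon\Lambda')$, and the $i$th derivative of $\psi$ is $O(s^{25+i})$. Let $\hat\psi$ be $\psi$ with $s$ replaced by $\min\{s,2B^{1/8}\}$. It is non-negative and bounded by a power of $B$. Direct differentiation gives
\begin{align}
z'-z^2&=\pi^2\big(1+\gamma s-\gamma^2s^2(s^2-1)\big)\leq\pi^2(1+\sqrt\gamma), \label{eq_z}\\
\Lambda''-2z\Lambda'&=25\pi^2s^{25}\big(s^2+(23-2\gamma s)(s^2-1)\big)\leq C_\gamma-\gamma s^{28}, \label{eq_Lam}
\end{align}
for all $s\geq1$ and some constant $C_\gamma\geq0$. The inequality in (\ref{eq_z}) is clear when $s\leq\gamma^{-1/2}$, and otherwise follows from $\gamma s(s^2-1)\geq1$. The inequality in (\ref{eq_Lam}) holds because the polynomial has leading term $-50\pi^2\gamma s^{28}$.

In a normal frame, Assumption~\ref{asmp}, (\ref{eq_U}) and $s^3\leq B^{3/8}$ give
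\begin{gather*}
\E_j[\Delta_j-U_j]=-\sigma^2Lz/B+O(1),\qquad\E_j[(\Delta_j-U_j)^2]=L(\sigma^2+o(s)),\\
\E_j|\Delta_j-U_j|^3=O(L^{3/2}).
\end{gather*}
On the good event $\hat\psi=\psi$ between $y_j$ and $y_{j+1}$, and we expand it to second order around $y_j$. Together with (\ref{eq_D}), this gives
\begin{align*}
\E_j\big[D_j+\hat\psi(y_{j+1})-\hat\psi(y_j)\big]
&=\frac L{B^2}\Big(\frac{\sigma^4z^2}{2\mu^3}-\sigma^2z\psi'+\frac{\sigma^2}2\psi''+o(s^{28})\Big)\\
&=\frac{\sigma^4L}{2\mu^3B^2}\Big(z'-z^2+\varepsilon(\Lambda''-2z\Lambda')+o(s^{28})\Big).
\end{align*}
For large $B$, the term $-\varepsilon\gamma s^{28}$ from (\ref{eq_Lam}) absorbs the error. Therefore
\begin{align} \label{eq_drift}
\E_j\big[D_j+\hat\psi(y_{j+1})-\hat\psi(y_j)\big]\leq\frac{\sigma^4L}{2\mu^3B^2}\Big(\pi^2(1+\sqrt\gamma)+\varepsilon C_\gamma\Big).
\end{align}
In a reset frame, $\E_j[D_j]=O(B^3)$ and $\E_j[\hat\psi(y_{j+1})]=O(1)$, while $\hat\psi(y_j)\geq\varepsilon\sigma^2\mu^{-3}B^{25/8}$. The left hand side of (\ref{eq_drift}) is then negative for large $B$, so (\ref{eq_drift}) holds in every frame.

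We now sum (\ref{eq_drift}) over the frames. The increments of $\hat\psi$ and of $\Ec_j$ telescope, and (\ref{eq_sumdelta}) controls the $\Delta_j$. The long term average AoI of the policy is therefore at most
\[
\frac1{2\mu}+\frac{\sigma^4}{2\mu^3B^2}\Big(\pi^2(1+\sqrt\gamma)+\varepsilon C_\gamma\Big)+O(B^{-10}).
\]
Letting $B\to\infty$, then $\varepsilon\to0$, and then $\gamma\to0$ proves (\ref{eq_general}).

%============
\begin{thebibliography}{99}

\bibitem{survey} R.~D. Yates, Y.~Sun, D.~R. Brown III, S.~K. Kaul, E.~Modiano, and S.~Ulukus. Age of information: An introduction and survey. {\it IEEE J. Sel. Areas Commun.}, 2021. arXiv:2007.08564.

\bibitem{wu} X.~Wu, J.~Yang, and J.~Wu. Optimal status update for age of information minimization with an energy harvesting source. {\it IEEE Trans. Green Commun. Netw.}, 2018. arXiv:1706.05773.

\bibitem{bac17} B.~T. Bacinoglu and E.~Uysal-Biyikoglu. Scheduling status updates to minimize age of information with an energy harvesting sensor. In {\it IEEE ISIT}, 2017. arXiv:1701.08354.

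\bibitem{arafa} A.~Arafa, J.~Yang, S.~Ulukus, and H.~V. Poor. Age-minimal transmission for energy harvesting sensors with finite batteries: Online policies. {\it IEEE Trans. Inf. Theory}, 66(1), 2020. arXiv:1806.07271.

\bibitem{bac18} B.~T. Bacinoglu, Y.~Sun, E.~Uysal-Biyikoglu, and V.~Mutlu. Achieving the age-energy tradeoff with a finite-battery energy harvesting source. In {\it IEEE ISIT}, 2018. arXiv:1802.04724.

\bibitem{bac19} B.~T. Bacinoglu, Y.~Sun, E.~Uysal, and V.~Mutlu. Optimal status updating with a finite-battery energy harvesting source. {\it J. Commun. Netw.}, 2019. arXiv:1905.06679.

\bibitem{erasure} A.~Arafa, J.~Yang, S.~Ulukus, and H.~V. Poor. Timely status updating over erasure channels using an energy harvesting sensor: Single and multiple sources. arXiv:2109.06855, 2021.

\bibitem{ceran} E.~T. Ceran, D.~G\"und\"uz, and A.~Gy\"orgy. Reinforcement learning to minimize age of information with an energy harvesting sensor with HARQ and sensing cost. In {\it IEEE INFOCOM Workshops}, 2019.

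\bibitem{koksal} R.~Srivastava and C.~E. Koksal. Basic performance limits and tradeoffs in energy harvesting sensor nodes with finite data and energy storage. {\it IEEE/ACM Trans. Netw.}, 2013. arXiv:1009.0569.

\bibitem{tse} D.~N.~C. Tse. {\it Variable-Rate Lossy Compression and Its Effects on Communication Networks}. Ph.D. thesis, MIT, 1995.

\bibitem{berry} R.~A. Berry and R.~G. Gallager. Communication over fading channels with delay constraints. {\it IEEE Trans. Inf. Theory}, 48(5), 2002.

\bibitem{bank} P.~Bank and N.~El Karoui. A stochastic representation theorem with applications to optimization and obstacle problems. {\it Ann. Probab.}, 32, 2004.

\bibitem{pomeau} Y.~Pomeau and P.~Manneville. Intermittent transition to turbulence in dissipative dynamical systems. {\it Commun. Math. Phys.}, 74, 1980.

\bibitem{lasry} J.-M. Lasry and P.-L. Lions. Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. {\it Math. Ann.}, 283, 1989.

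\end{thebibliography}

\end{document}
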